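\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Locally strongly regular graphs]{A Bonnet--Myers theorem for locally strongly regular graphs: Gradient estimates, Laplacian comparison and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is locally strongly regular if the neighbors of each vertex induce a strongly regular graph with fixed parameters $(n,k,\lambda,\mu)$, $\mu\geq1$. Whether a connected graph of this kind must be finite was left open by Weetman in 1994. We prove that it is finite whenever $\mu\geq2$, with diameter bounded in terms of the parameters. Together with Weetman's theorem, this covers all known connected strongly regular graphs. The proof uses a maximum principle resembling the one behind the limit-free formula for Ollivier curvature due to M\"unch and Wojciechowski. We establish it for a gradient norm which weights the two eigenspaces of each neighborhood differently. The case $\mu=1$, $\lambda\geq2$, in which no strongly regular graph is known, remains open.
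\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The neighborhoods of the vertices of a graph can force the graph to be finite, much as positive curvature forces a complete manifold to be compact. For strongly regular neighborhoods, the most general result known to us is the following theorem of Weetman \cite{W2}.

\begin{theorem}[Weetman's diameter bound]\label{thm:Weetman}
Let $G$ be a connected graph which is locally strongly regular with parameters $(n,k,\lambda,\mu)$, $\mu\geq1$. If $n\leq 2k+1$ or $\mu>\lambda$, then $\diam(G)\leq k+1$.
\end{theorem}

This leaves open whether \emph{every} connected locally strongly regular graph is finite. We give a positive answer for all $\mu\geq2$.

\begin{theorem}[Finiteness]\label{thm:main}
For all parameters $(n,k,\lambda,\mu)$ with $\mu\geq 2$, there exists $D<\infty$ such that every connected graph which is locally strongly regular with these parameters has diameter at most $D$. In particular, all such graphs are finite, and there are only finitely many of them up to isomorphism.
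\end{theorem}

Our method does not settle the case $\mu=1$ in full. Here, $\lambda=0$ is covered by Theorem~\ref{thm:Weetman} and $\lambda=1$ is impossible by the friendship theorem \cite{ERS}. What remains is $\mu=1$ and $\lambda\geq2$, and it is not known whether any strongly regular graph has such parameters (see \cite{BVM}).

Much of the earlier work classifies the graphs with one given neighborhood, such as the Petersen graph \cite{Hall} or the $4\times4$ grid \cite{BB}. Diameter bounds for extensions of partial geometries can be found in \cite{CHP,HH}. Theorem~\ref{thm:main} needs neither symmetry nor an underlying geometry, and different vertices may have non-isomorphic neighborhoods. It applies, for instance, to the parameters $(100,36,14,12)$ and $(416,100,36,20)$, which satisfy neither condition of Theorem~\ref{thm:Weetman}.

Our argument has a parallel in the formula of M\"unch and Wojciechowski \cite[Theorem~2.1]{MW} for the curvature of Ollivier \cite{Oll} and Lin, Lu and Yau \cite{LLY}. For adjacent vertices, it reads
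\begin{equation}\label{eq:MW}
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y):\ \|\nabla f\|_\infty= f(y)-f(x)=1\}.
\end{equation}
Thus, positive curvature is a maximum principle: $\Delta f$ cannot be constant near a place where the gradient of $f$ is largest. Unlike the definition via optimal transport, this statement makes sense for any way of measuring the gradient.

We measure the gradient at a vertex $z$ by splitting the restriction of $f$ to the neighborhood of $z$ into its two eigencomponents and weighting them suitably. For this norm, we prove the maximum principle whenever $\lambda\geq\mu\geq2$ and the parameters obey Neumaier's claw bound (see Theorem~\ref{thm:gradient}). A diameter bound follows by testing with a cutoff of the distance function (see Proposition~\ref{pro:diam}). If the claw bound fails, then the neighborhoods come from partial geometries, and a Laplacian comparison along geodesics applies (see Proposition~\ref{pro:geometric}).

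\subsection{Discussion and comparison to curvature bounds}

One might hope that locally strongly regular graphs simply have positive Ollivier curvature. This is false. The Conway--Smith graph is locally Petersen and has no induced $4$-cycles, and \cite[Theorem~2.6]{MW} shows that all of its edges are negatively curved.

Bakry--\'Emery theory also measures the gradient by a quadratic form, and the diameter bound in \cite{LMP} is a model for our argument. Both curvature notions have been used to prove finiteness of amply regular graphs under conditions on the parameters \cite{CHLZ}. There, any two vertices at distance two have the same number of common neighbors, which we cannot assume. Garland's method \cite{Gar,Opp} turns spectral gaps of the neighborhoods into a global spectral gap. This alone does not give finiteness, as affine buildings show.

Some hypothesis of the present strength is needed. The triangular lattice is locally a hexagon, which is distance-regular of diameter three, and further infinite examples are constructed in \cite{W1}. Moreover, $D$ has to depend on the parameters, since the Johnson graph $J(2j,j)$ is locally a $j\times j$ grid and has diameter $j$. We make no attempt to estimate $D$.

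In Section~\ref{sec:curv}, we derive diameter bounds from a general maximum principle. In Section~\ref{sec:grad}, which contains the main new argument, we establish this principle below the claw bound. In Section~\ref{sec:compare}, we treat the other parameters by comparison along geodesics. Finally, in Section~\ref{sec:final}, we prove Theorem~\ref{thm:main}.

\subsection{Setup and Notation}

Throughout, $G=(V,E)$ is a simple, connected, $n$-regular graph, possibly infinite, with graph distance $d$. We write $N(z)$ for the set of neighbors of $z$, and $B_i(z)$ and $S_i(z)$ for the ball and the sphere of radius $i$. For $f:V\to\IR$, we let
\[
\Delta f(z):=\frac1n\sum_{x\in N(z)}(f(x)-f(z)),\qquad \|\nabla f\|_\infty:=\sup_{x\sim y}|f(x)-f(y)|.
\]
The \emph{local gradient} of $f$ at $z$ is the function
\[
u_z:N(z)\to\IR,\qquad u_z(x):=f(x)-f(z)-\Delta f(z).
\]
Its values sum to zero. We write $A_z$ for the adjacency operator of the subgraph induced on $N(z)$. Inner products and norms $\|\cdot\|$ refer to the counting measure.

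A non-complete graph is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if it is $k$-regular on $n$ vertices, adjacent vertices have $\lambda$ common neighbors, and distinct non-adjacent vertices have $\mu$ common neighbors. We always assume $\mu\geq1$. We call $G$ \emph{locally strongly regular} with these parameters if every $N(z)$ induces such a graph.

We recall some standard facts (see \cite{BVM}). On functions with sum zero, the adjacency operator $A$ has two eigenvalues $r\geq0>-m$, and
\begin{equation}\label{eq:srg}
A^2=(r-m)A+rm,\quad \lambda=\mu+r-m,\quad k=\mu+rm,\quad \mu n=(k-r)(k+m).
\end{equation}
The multiplicity of $r$ is $(m(n-1)-k)/(r+m)$. If $\lambda\geq\mu$, then $r$ and $m$ are integers with $r\geq m\geq2$, and the graph and its complement are connected.

A \emph{partial geometry} is a system of points and lines with the following properties. Two points lie on at most one line, all lines have the same size, and all points lie on the same number of lines. Moreover, a point outside a line is collinear with exactly $\alpha\geq 1$ of its points. We use two published results.

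\begin{theorem}[Neumaier \cite{Neu}]\label{thm:Neumaier}
A strongly regular graph with $\lambda\geq\mu$ and $r\geq \frac12m(m-1)(\mu+1)$ is a Latin square graph or a Steiner graph. That is, it is the collinearity graph of a partial geometry with $m$ lines through each point, $1+k/m$ points on each line and $\alpha=\mu/m\in\{m-1,m\}$.
\end{theorem}

\begin{theorem}[Bagchi \cite{Bag}, building on \cite{BN}]\label{thm:Bagchi}
A strongly regular graph with $\mu=2$ is a grid, in which case $m=2$, or satisfies $2k\geq\lambda(\lambda+3)$.
\end{theorem}

\section{Curvature via the Laplacian and diameter bounds}\label{sec:curv}

We first isolate the quantity which is responsible for finiteness.

\begin{defn}
We let
\[
\kappa_*(G):=\inf\{\|\nabla\Delta f\|_\infty:\ f \text{ bounded},\ \|\nabla f\|_\infty=1\}.
\]
\end{defn}

\begin{rem}
On a finite graph, \eqref{eq:MW} applied at an edge of maximal gradient gives $\kappa_*(G)\geq\min_{x\sim y}\kappa(x,y)$. However, $\kappa_*$ may be positive when all edges are negatively curved.
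\end{rem}

\begin{proposition}[Diameter bound]\label{pro:diam}
If $\kappa_*(G)>0$, then $\diam(G)\leq 6/\kappa_*(G)$.
\end{proposition}

\begin{proof}
Let $x,y\in V$, $R:=d(x,y)$, $F:=(R-d(x,\cdot))_+$ and $T:=3/\kappa_*(G)$. As $I+\Delta$ is a Markov operator, there is a bounded $f$ with $f-T\Delta f=F$. Then,
\[
\|\nabla f\|_\infty\leq\frac{\|\nabla\Delta f\|_\infty}{\kappa_*(G)}=\frac{\|\nabla(f-F)\|_\infty}{3}\leq\frac{\|\nabla f\|_\infty+1}{3},
\]
so that $\|\nabla f\|_\infty\leq\frac12$. Hence, $|f-F|=T|\Delta f|\leq T/2$ and
\[
R=F(x)-F(y)\leq f(x)-f(y)+T\leq R/2+T.
\]
This gives $R\leq2T$, as claimed.
\end{proof}

Next, we show that a maximum principle for any local gradient norm makes $\kappa_*$ positive.

\begin{proposition}[Maximum principle and curvature]\label{pro:max}
Let $\omega\in(0,1]$ and $\eta>0$. Suppose that, for every $z\in V$, we are given a norm $|\cdot|_z$ on the functions on $N(z)$ with sum zero, such that $\omega\|u\|\leq|u|_z\leq\omega^{-1}\|u\|$. Suppose further that
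\begin{equation}\label{eq:max}
\max_{y\sim z}|u_y|_y\geq(1+\eta)|u_z|_z
\end{equation}
for all $z$ and all $f$ for which $\Delta f$ is constant on $B_1(z)$. Then, $\kappa_*(G)$ is bounded below by a positive constant depending only on $n$, $\omega$ and $\eta$.
\end{proposition}

\begin{proof}
The constants $C_i$ below depend only on $n$, $\omega$ and $\eta$. Let $f$ be bounded and $\varepsilon:=\|\nabla\Delta f\|_\infty$. Fix $z$ and consider the linear map
\[
\IR^{B_2(z)}\to\IR^{N(z)},\qquad h\mapsto(\Delta h(y)-\Delta h(z))_{y\sim z}.
\]
It has a right inverse on its range, and there are only finitely many possibilities for the rooted graph $B_2(z)$. Hence, there exists $\widetilde f$ such that $\Delta\widetilde f$ is constant on $B_1(z)$ and $|f-\widetilde f|\leq C_1\varepsilon$ on $B_2(z)$. Applying \eqref{eq:max} to $\widetilde f$ shows that the local gradients of $f$ satisfy
\[
(1+\eta)|u_z|_z\leq\max_{y\sim z}|u_y|_y+C_2\varepsilon.
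\]
As $\sup_z|u_z|_z$ is finite, it is at most $C_2\varepsilon/\eta$. Thus, $|u_z(y)|\leq C_3\varepsilon$ for all $y\sim z$. Finally,
\[
2(f(y)-f(z))=u_z(y)-u_y(z)+\Delta f(z)-\Delta f(y),
\]
so that $\|\nabla f\|_\infty\leq(C_3+\frac12)\varepsilon$.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

In this section, $G$ is locally strongly regular with $\lambda\geq\mu\geq2$. We write
\[
u_z=u_z^++u_z^-,\qquad A_zu_z^+=ru_z^+,\qquad A_zu_z^-=-mu_z^-.
\]
Our aim is to bound $u_y^\pm$ from below, on average over $y\sim z$, in terms of $u_z^\pm$. The difficulty is that the parameters do not determine the structure of the sphere $S_2(z)$. We therefore use test functions for which the values of $f$ on this sphere can be eliminated.

\subsection{Transporting eigenfunctions}

Fix $z\in V$ and a function $f$ for which $\Delta f$ is constant on $B_1(z)$. Let $\varphi_r:=u_z^+$ and $\varphi_{-m}:=u_z^-$. For $\theta\in\{r,-m\}$ and $y\sim z$, we define a function on $N(y)$ by
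\[
\xi_y^\theta(x):=\begin{cases}\varphi_\theta(x)-\frac\theta k\varphi_\theta(y)&:x\in N(y)\cap N(z)\\ 0&:\text{otherwise.}\end{cases}
\]
Since $|N(y)\cap N(z)|=k$ and $A_z\varphi_\theta=\theta\varphi_\theta$, the values of $\xi^\theta_y$ sum to zero.

\begin{lemma}[Transport identities]\label{lem:identities}
Let $t_\theta:=\frac{k-\theta}{k}\|\varphi_\theta\|^2$. With all sums taken over $y\in N(z)$, we have:
\begin{enumerate}[(i)]
\item $\sum\langle\xi_y^\theta,\xi_y^\theta\rangle=(k+\theta)t_\theta$ and $\sum\langle\xi_y^\theta,A_y\xi_y^\theta\rangle=\lambda\theta\, t_\theta$,
\item $\sum\langle\xi_y^r,\xi_y^{-m}\rangle=\sum\langle\xi_y^r,A_y\xi_y^{-m}\rangle=0$,
\item $\sum\langle u_y,\xi_y^\theta\rangle=(k+\theta)t_\theta$,
\item $\sum\langle u_y,A_y\xi_y^\theta\rangle=(\mu n+(r-m)\theta)t_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N(y)\cap N(z)$ induces a $\lambda$-regular graph. Within $N(z)$, every vertex lies in $k$ of these sets and every edge lies in $\lambda$ of them. Therefore,
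\begin{align*}
\sum_y\langle\xi_y^\theta,\xi_y^{\theta'}\rangle&=\Big(k-\frac{\theta\theta'}k\Big)\langle\varphi_\theta,\varphi_{\theta'}\rangle,\\
\sum_y\langle\xi_y^\theta,A_y\xi_y^{\theta'}\rangle&=\lambda\Big(\theta'-\frac{\theta\theta'}k\Big)\langle\varphi_\theta,\varphi_{\theta'}\rangle.
\end{align*}
This proves (i) and (ii).

Let $\delta$ be the value of $\Delta f$ on $B_1(z)$, and write $g:=u_z$ and $\varphi:=\varphi_\theta$. After adding a constant to $f$, we have $f(z)=-\delta$ and $f=g$ on $N(z)$. Then, for $y\sim z$,
\begin{equation}\label{eq:uy}
u_y(x)=f(x)-g(y)-\delta\qquad\text{for all }x\in N(y).
\end{equation}
As $\xi_y^\theta$ has sum zero and $\langle g,\varphi\rangle=\|\varphi\|^2$, we obtain
\[
\sum_y\langle u_y,\xi_y^\theta\rangle=\sum_y\sum_{x\in N(y)\cap N(z)}g(x)\Big(\varphi(x)-\frac\theta k\varphi(y)\Big)=\Big(k-\frac{\theta^2}k\Big)\|\varphi\|^2,
\]
which is (iii).

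We now prove (iv). For adjacent $x,y\in N(z)$, let $W(y,x):=(A_yu_y)(x)$. By \eqref{eq:uy},
\[
W(y,x)=\sum_{v\in N(x)\cap N(y)}f(v)-kg(y)-k\delta.
\]
The sum on the right hand side is unknown, but it is symmetric in $x$ and $y$. Hence,
\begin{equation}\label{eq:antisym}
W(y,x)-W(x,y)=k(g(x)-g(y)).
\end{equation}
The row sums $\rho(y):=\sum_{x\in N(y)\cap N(z)}W(y,x)$ are known as well. Indeed, \eqref{eq:srg} applied in $N(y)$ gives
\[
\rho(y)=(A_y^2u_y)(z)=(r-m)(A_yu_y)(z)+rm\,u_y(z),
\]
where, by \eqref{eq:uy},
\[
u_y(z)=-g(y)-2\delta\qquad\text{and}\qquad(A_yu_y)(z)=(A_zg)(y)-kg(y)-k\delta.
\]
Since $\varphi$ is orthogonal to the constants, it follows that
\[
\langle\rho,\varphi\rangle=\big((r-m)(\theta-k)-rm\big)\|\varphi\|^2.
\]
Summing over ordered pairs of adjacent $x,y\in N(z)$ and using \eqref{eq:antisym}, we get
\[
\sum_{x,y}W(y,x)\varphi(x)=\langle\rho,\varphi\rangle+k(k-\theta)\|\varphi\|^2,\qquad \sum_{x,y}W(y,x)\varphi(y)=\langle\rho,\varphi\rangle.
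\]
Thus,
\[
\sum_y\langle A_yu_y,\xi_y^\theta\rangle=\frac{k-\theta}k\big(\langle\rho,\varphi\rangle+k^2\|\varphi\|^2\big).
\]
This is (iv), since $k^2-(r-m)k-rm=\mu n$.
\end{proof}

We now turn these identities into inequalities. We let
\[
p:=k-r,\qquad q:=k+m,\qquad X:=pq+r^2+mk,\qquad Y:=r(\mu+r)+mk,
\]
so that $\mu n=pq$, and we define the positive numbers
\[
a:=\frac{\mu X^2}{kq(r+m)Y},\quad
b:=\frac{\mu p(k+2m)^2}{kmr(m-1)(r+m)},\quad
c:=\frac{\mu q(k-2r)^2}{kmr(r+1)(r+m)}.
\]

\begin{proposition}[Growth of local gradients]\label{pro:growth}
If $\Delta f$ is constant on $B_1(z)$, then
\[
\frac1n\sum_{y\sim z}\|u_y^+\|^2\geq a\|u_z^+\|^2+b\|u_z^-\|^2\qquad\text{and}\qquad\frac1n\sum_{y\sim z}\|u_y^-\|^2\geq c\|u_z^+\|^2.
\]
\end{proposition}

\begin{proof}
On functions on $N(y)$ with sum zero, the projections onto the two eigenspaces are
\[
E_y^+=\frac{A_y+m}{r+m}\qquad\text{and}\qquad E_y^-=\frac{r-A_y}{r+m}.
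\]
By Lemma~\ref{lem:identities}, we can write
\[
\sum_y\langle u_y^\pm,E_y^\pm\xi_y^\theta\rangle=\frac{X_\theta^\pm\, t_\theta}{r+m}\qquad\text{and}\qquad\sum_y\|E_y^\pm\xi_y^\theta\|^2=\frac{Y_\theta^\pm\, t_\theta}{r+m},
\]
where
\begin{align*}
X_\theta^+&=pq+r\theta+mk,& Y_\theta^+&=\lambda\theta+m(k+\theta),\\
X_\theta^-&=rk+m\theta-pq,& Y_\theta^-&=r(k+\theta)-\lambda\theta.
\end{align*}
Using \eqref{eq:srg}, the three cases that we need are
\begin{align*}
X_r^+&=X,& X_{-m}^+&=p(k+2m),& X_r^-&=-q(k-2r),\\
Y_r^+&=Y,& Y_{-m}^+&=mr(m-1),& Y_r^-&=mr(r+1).
\end{align*}
By Lemma~\ref{lem:identities}~(ii), the families $(E_y^+\xi_y^r)_y$ and $(E_y^+\xi_y^{-m})_y$ are orthogonal in $\bigoplus_{y\sim z}\ell^2(N(y))$. Therefore, Bessel's inequality yields
\[
\sum_y\|u_y^+\|^2\geq\sum_{\theta\in\{r,-m\}}\frac{(X_\theta^+)^2\,t_\theta}{(r+m)Y_\theta^+}
\qquad\text{and}\qquad
\sum_y\|u_y^-\|^2\geq\frac{(X_r^-)^2\,t_r}{(r+m)Y_r^-}.
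\]
Dividing by $n=pq/\mu$ finishes the proof.
\end{proof}

\subsection{Parameters below the claw bound}

The two inequalities force growth as soon as $a+bc>1$. We show that this holds for all parameters which are not covered by Theorem~\ref{thm:Neumaier}.

\begin{lemma}\label{lem:parameters}
If a strongly regular graph satisfies $\lambda\geq\mu\geq2$ and
\begin{equation}\label{eq:claw}
r\leq\tfrac12m(m-1)(\mu+1)-1,
\end{equation}
then $a+bc>1$.
\end{lemma}

\begin{proof}
Recall that $r\geq m\geq2$. We first note that
\begin{equation}\label{eq:Y}
Y=r(r+\mu+m^2)+m\mu<\frac km(r+\mu+m^2).
\end{equation}

Case 1. Suppose that $m=2$. We have $X=k(p+2m)+r(r-m)\geq k(p+2m)$, so \eqref{eq:Y} gives
\[
a>\frac{\mu m(p+2m)^2}{q(r+m)(r+\mu+m^2)}=\frac{2\mu(\mu+r+4)}{(\mu+2r+2)(r+2)}.
\]
The right hand side decreases in $r$, and $r\leq\mu$ by \eqref{eq:claw}. Hence, $a>4\mu/(3\mu+2)\geq1$.

From now on, let $m\geq3$ and $\gamma:=m-1+1/m$. Expanding $X$ and comparing the coefficients of $r^2$, $r$ and $1$, we find that
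\begin{align*}
X&=(m^2-m+1)r^2+\big((2m-1)\mu+2m^2-m\big)r+\mu^2+2m\mu\\
&\geq\gamma(mr+\mu)\Big(r+2+\frac\mu{2m}\Big).
\end{align*}
The last factor is the arithmetic mean of $r+3$ and $q/m=r+1+\mu/m$. Thus, $X^2\geq\gamma^2k^2(r+3)q/m$ and, by \eqref{eq:Y},
\[
a>\frac{r+3}{r+m}\cdot\frac{\mu\gamma^2}{r+\mu+m^2}.
\]
Next, we use $p/k\geq(m-1)/m$, $q\geq m(r+1)$, $(k+2m)^2/k\geq m(r+3)$ and $k-2r=(m-2)r+\mu$. These give
\[
bc\geq\frac{r+3}{r+m}\cdot\frac{\mu^2(m-2+\mu/r)^2}{m(r+m)}.
\]
As $r\geq m$, we have $\frac{r+m}{r+3}\leq1+\frac{2(m-3)}{r+m}$. It therefore suffices to show that
\[
\Psi(\mu,r):=\frac{\mu\gamma^2}{r+\mu+m^2}+\frac{\frac1m\mu^2(m-2+\mu/r)^2-2(m-3)}{r+m}\geq1.
\]
The second numerator is at least $(2m^2-10m+16)/m>0$. Hence, both terms are positive and $\Psi$ decreases in $r$.

Case 2. Suppose that $m\geq3$ and $\mu\geq3$. Let $r(\mu)$ be the right hand side of \eqref{eq:claw}, which is affine in $\mu$ with positive coefficients. The quotients $\mu/r(\mu)$, $\mu/(r(\mu)+m)$ and $\mu/(r(\mu)+\mu+m^2)$ increase in $\mu$. Therefore, so does $\Psi(\mu,r(\mu))$, and
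\[
\Psi(\mu,r)\geq\Psi(3,2m^2-2m-1).
\]
For $m=3$, the right hand side is $\frac{49}{69}+\frac{42}{121}>1$. For $m=4$, it exceeds $\frac{507}{672}+\frac7{27}>1$. For $m\geq5$, we use $\gamma^2\geq(m-1)^2+1$ to bound it from below by
\[
\frac{3m^2-6m+6}{3m^2-2m+2}+\frac{7m^2-30m+36}{m(2m^2-m-1)}\geq1-\frac4{3m}+\frac{7m^2-30m+36}{m(2m^2-m-1)}.
\]
This is at least $1$ because $13m^2-86m+112\geq0$ for $m\geq5$.

Case 3. Suppose that $m\geq3$ and $\mu=2$. By Theorem~\ref{thm:Bagchi},
\begin{equation}\label{eq:mu2}
(r-m+2)(r-m+5)-2(mr+2)\leq0.
\end{equation}
If $m=3$, this gives $r\leq6$. For $r=6$, we would have $k=20$ and $n=161$, and the multiplicity of $r$ would be $460/9$. Hence, $r\leq5$.

If $m\geq4$, then the left hand side of \eqref{eq:mu2} equals $m^2-3m>0$ at $r=4m-6$ and increases from there on. Hence, $r\leq4m-7$. For $m\geq7$, the first term of $\Psi(2,4m-7)$ is at least
\[
\frac{2m^2-4m+4}{m^2+4m-5}>1.
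\]
For the four remaining values of $m$, the table lists the upper bound on $r$ and the two terms of $\Psi(2,r)$ at this bound, rounded down:
\[
\begin{array}{c|cccc}
m&3&4&5&6\\\hline
r&5&9&13&17\\
\text{first term}&0.680&0.782&0.882&0.970\\
\text{second term}&0.326&0.226&0.219&0.230
\end{array}
\]
In each column, the two terms sum to more than $1$. This finishes the proof.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}[Gradient estimate]\label{thm:gradient}
Let $G$ be locally strongly regular with parameters satisfying $\lambda\geq\mu\geq2$ and \eqref{eq:claw}. Then, there exists $C$, depending only on the parameters, such that
\[
\|\nabla f\|_\infty\leq C\|\nabla\Delta f\|_\infty
\]
for all bounded $f$. That is, $\kappa_*(G)\geq1/C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parameters}, we can choose $\tau\in(0,b)$ with $a+\tau c>1$. We define
\[
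|u|_z^2:=\|u^+\|^2+\tau\|u^-\|^2.
\]
If $\Delta f$ is constant on $B_1(z)$, then Proposition~\ref{pro:growth} gives
\[
\frac1n\sum_{y\sim z}|u_y|_y^2\geq(a+\tau c)\|u_z^+\|^2+b\|u_z^-\|^2\geq\min\{a+\tau c,\,b/\tau\}\,|u_z|_z^2.
\]
The minimum is larger than $1$ and depends only on the parameters. Hence, the claim follows from Proposition~\ref{pro:max}.
\end{proof}

\begin{example}
For the parameters $(100,36,14,12)$, we have $r=6$, $m=4$, $X=1380$ and $Y=252$, so that $a>6$. In contrast, $a+bc\to0$ for the $j\times j$ grid as $j\to\infty$. Thus, a restriction such as \eqref{eq:claw} is needed in Lemma~\ref{lem:parameters}.
\end{example}

\section{Laplacian comparison along geodesics}\label{sec:compare}

The Laplacian comparison principle of \cite[Section~4]{MW} shows that positive curvature makes the Laplacian of the distance function decrease along geodesics. For the remaining parameters, the same happens if the Laplacian is summed only over the common neighbors of an edge, or only over a maximal clique.

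The results of this section are essentially known. The first is part of Theorem~\ref{thm:Weetman}, and the second is the type of argument used for extended partial geometries in \cite{CHP,HH}. We include the short proofs to keep the paper self-contained. We fix $x_0\in V$ and write $S_i:=S_i(x_0)$.

\begin{proposition}[Comparison along edges, Weetman]\label{pro:edges}
If $G$ is locally strongly regular with $\mu>\lambda$, then $\diam(G)\leq k+1$.
\end{proposition}

\begin{proof}
Let $x_0,x_1,\ldots,x_R$ be a geodesic. For $1\leq i\leq R$, let
\[
T_i:=N(x_{i-1})\cap N(x_i)\cap S_{i-1}.
\]
For $i<R$, we count the edges between $T_i\cup\{x_{i-1}\}$ and $T_{i+1}$, working inside $N(x_i)$. Each vertex of the first set has $\mu$ common neighbors with $x_{i+1}$, and these lie in $T_{i+1}$. Exactly $\mu$ vertices of $T_{i+1}$ are adjacent to $x_{i-1}$, and each of them has at most $1+\lambda$ neighbors in the first set. Every other vertex of $T_{i+1}$ has at most $\mu$ neighbors there. Thus,
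\[
\mu(|T_i|+1)\leq\mu(1+\lambda)+\mu(|T_{i+1}|-\mu),
\]
that is, $|T_{i+1}|\geq|T_i|+\mu-\lambda$. It follows that $R-1\leq|T_R|\leq k$.
\end{proof}

\begin{proposition}[Comparison along cliques]\label{pro:geometric}
If $G$ is locally strongly regular with $\lambda\geq\mu$ and $r\geq\frac12m(m-1)(\mu+1)$, then $\diam(G)\leq1+k/m$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Neumaier}, every $N(z)$ carries a partial geometry. A clique of $N(z)$ which is not contained in a line meets each line in at most $\alpha$ points. Considering the $m$ lines through one of its points shows that it has at most $1+m(\alpha-1)\leq\mu$ points. Since $\mu<r<1+k/m$, the lines are precisely the cliques of $N(z)$ of size $1+k/m$.

We call a clique of $G$ of size $2+k/m$ a \emph{circle}. The circles through $z$ are then the sets $\ell\cup\{z\}$, where $\ell$ is a line of $N(z)$. In particular, every edge lies in a circle.

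We show by induction that a circle $C$ which meets both $S_{i-1}$ and $S_i$ has at least $i$ points in $S_{i-1}$. This is clear for $i=1$. Let $i\geq2$, $z\in C\cap S_{i-1}$ and $w\in N(z)\cap S_{i-2}$. The line $\ell:=C\setminus\{z\}$ of $N(z)$ is contained in $S_{i-1}\cup S_i$, so that $w\notin\ell$. Exactly $\alpha$ of the $m$ lines through $w$ meet $\ell$. We choose a line $\ell'$ through $w$ as follows.
\begin{itemize}
\item If $\alpha=m-1$, we take $\ell'$ disjoint from $\ell$. The bipartite graph between $\ell$ and $\ell'$ is then $\alpha$-regular.
\item If $\alpha=m$, we take any $\ell'$ through $w$. After removing the common point of $\ell$ and $\ell'$, the bipartite graph between them is regular of degree $\alpha-1\geq1$.
\end{itemize}
By induction, applied to the circle $\ell'\cup\{z\}$, the set $\ell'\cap S_{i-2}$ has at least $i-1$ points. This set is disjoint from $\ell$. By regularity, it has at least $i-1$ neighbors on $\ell$, and these lie in $S_{i-1}$. Counting $z$ as well proves the claim.

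If $S_i\neq\emptyset$, then some circle meets $S_{i-1}$ and $S_i$. Hence, $i+1\leq2+k/m$.
\end{proof}

\section{Finiteness}\label{sec:final}

It remains to put the three parameter ranges together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu>\lambda$, we apply Proposition~\ref{pro:edges}. Otherwise, $\lambda\geq\mu\geq2$, and $r$ and $m$ are integers. If \eqref{eq:claw} fails, we apply Proposition~\ref{pro:geometric}. If \eqref{eq:claw} holds, then Theorem~\ref{thm:gradient} and Proposition~\ref{pro:diam} give $\diam(G)\leq6C$.

In all cases, the diameter is bounded in terms of the parameters. As $G$ is $n$-regular, so is the number of vertices.
\end{proof}

\begin{rem}
The proofs of Lemma~\ref{lem:identities} and Proposition~\ref{pro:growth} remain valid for $\mu=1$ and $\lambda\geq2$. It is the numerical inequality of Lemma~\ref{lem:parameters} that requires $\mu\geq2$. We do not know whether a locally strongly regular graph with $\mu=1$ and $\lambda\geq2$, should one exist, has to be finite.
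\end{rem}

\end{document}
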